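\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\title{Semicoverings of Peano continua: reconstruction and realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\SCov}{\mathbf{SCov}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cpi}{\check{\pi}}
\newcommand{\pit}{\pi_1^{\tau}}
\newcommand{\piq}{\pi_1^{qtop}}
\newcommand{\sd}{\operatorname{sd}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{systems}[theorem]{The graph systems of $X$}
\begin{document}
\maketitle

\begin{abstract}
Two Peano continua, each one-dimensional or planar, are homotopy equivalent if and only if their categories of semicoverings are equivalent. The fundamental group of such a space is the full automorphism group of the fiber functor. Both statements are false for coverings. We also determine which locally compact groups are topological fundamental groups of Peano continua: exactly those that are totally disconnected, metrizable and compactly presented.
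\end{abstract}

\section{Introduction}
For a finite connected complex, covering theory works in both directions. The fundamental group classifies the coverings, and the coverings give back the group. The groups that arise are the finitely presented ones. Brazas \cite{Br12} carried the first direction over to wild spaces. A \emph{semicovering} is a local homeomorphism through which paths and homotopies lift uniquely and continuously. He proved that the category $\SCov(X)$ of semicoverings of a connected, locally path connected space is equivalent to the category of continuous actions of the topological group $\pit(X,x_0)$ on discrete sets. This paper takes up the other two questions for Peano continua: how much of $X$ is remembered by $\SCov(X)$, and which groups arise.

Ordinary coverings remember little. They depend only on the first shape group with its inverse limit topology \cite{BF14}, so the Hawaiian earring, the Sierpi\'nski carpet and the Menger curve have equivalent categories of coverings. Semicoverings are more plentiful, as the core-free example of Fischer and Zastrow \cite{FZ13} shows. Using the infinite Galois theory of Bhatt and Scholze \cite{BS}, Klevdal \cite{Kl} studied the automorphism group $\Gal(X)$ of the fiber functor on $\SCov(X)$; see also \cite{KS}. He identified it with a completion of the fundamental group. Like the shape group, such a completion might contain many elements that are not represented by loops.

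Our first result (Theorem \ref{galois}) is that it contains none when $X$ is a one-dimensional or planar Peano continuum: $\pi_1(X,x_0)\to\Gal(X)$ is then a bijection. (The paper \cite{Kl} closes with a short section on the earring, and we claim no priority for that one space.) Our main result (Theorem \ref{main}) dispenses with the fiber functor. \emph{Within this class of spaces, the abstract category $\SCov(X)$ determines the homotopy type of $X$.} Among curves that are nowhere semilocally simply connected, such as the carpet and the Menger curve, it determines the homeomorphism type. What we prove is that the category determines the fundamental group. The passage from the group to the space is due to Eda \cite{Ed02,Ed10} and Kent \cite{Ke}.

In dimension two, quite different groups appear. A countable group is the fundamental group of a Peano continuum exactly when it is finitely presented, by Shelah's theorem \cite{Sh} and its refinements \cite{CC,DV}. Theorem \ref{realization} gives the corresponding answer for locally compact groups. \emph{A locally compact Hausdorff group is $\pit$ of a Peano continuum if and only if it is totally disconnected, metrizable and compactly presented.} The answer is the same for the quotient topology and for $\Gal(X)$, and the continuum can be taken of dimension at most two. For instance, $\mathrm{PSL}_2(\mathbb{Q}_p)$ is the fundamental group of a Peano continuum that has no non-trivial covering, although a single semicovering detects all of its essential loops.

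The reconstruction theorems rest on a family of semicoverings whose points are towers of subtrees. Several ingredients are borrowed. The example in \cite{FZ13} is the model for a semicovering whose resolution grows with the distance from the basepoint. Counting oscillations and collapsing parallel segments in the plane come from Cannon, Conner and Zastrow \cite{CCZ}. Locating small loops by means of infinite products is a method of Eda \cite{Ed02}, and Lemma \ref{hall} adapts an argument of M.~Hall \cite{Ha}. For profinite groups, the existence part of Theorem \ref{realization} can be deduced from Dranishnikov's free actions on Menger compacta \cite{Dr}. Our construction is in the same spirit, and each of its stages is a complete join complex in the sense of Hatcher and Wahl \cite{HW}.

\section{Open subgroups and the Galois group}
Throughout, $X$ is a Peano continuum with basepoint $x_0$, and $h\colon\Omega(X,x_0)\to\pi_1(X,x_0)$ sends a loop to its class. The group $\piq(X,x_0)$ carries the quotient topology. The group $\pi=\pit(X,x_0)$ carries the finest group topology making $h$ continuous. By \cite{Br13}, $\pi$ is a homotopy invariant, independent of the basepoint up to isomorphism, and a subgroup $H\leq\pi$ is open if and only if $h^{-1}(H)$ is open.

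A \emph{$\pi$-set} is a set with a left action of $\pi$ whose point stabilizers are open. We turn monodromy into a left action by inversion. The classification in \cite{Br12} says that taking the fiber over $x_0$ is an equivalence $\SCov(X)\to\pi\Set$. Coverings correspond to the actions with open kernel.

Let $\beta$ be a path starting at $x_0$ and $U$ a neighborhood of $\beta(1)$. Write $\pi(\beta,U)$ for the group of classes $[\beta*\lambda*\beta^{-1}]$, where $\lambda$ is a loop in $U$. Since $h$ is continuous, for fixed $\beta$ every identity neighborhood in $\pi$ contains some $\pi(\beta,U)$. The following converse is known \cite{FZ13,TPM}.

\begin{lemma}\label{criterion}
A subgroup $H\leq\pi$ is open if, for every $\beta$, it contains some $\pi(\beta,U)$.
\end{lemma}
\begin{proof}
Let $[\alpha]\in H$, and choose path connected open sets $U_t$ with $\pi(\alpha|_{[0,t]},U_t)\subseteq H$. By compactness there are a partition $0=t_0<\dots<t_n=1$ and points $s_i\in[t_{i-1},t_i]$ with $\alpha([t_{i-1},t_i])\subseteq U_{s_i}$. Any loop $\alpha'$ near $\alpha$ satisfies the same inclusions, and $\alpha'(t_i)$ is joined to $\alpha(t_i)$ by a path in $U_{s_i}\cap U_{s_{i+1}}$. Inserting these paths writes $[\alpha'][\alpha]^{-1}$ as a product of elements of the groups $\pi(\alpha|_{[0,s_i]},U_{s_i})$. Thus $[\alpha']\in H$.
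\end{proof}

\begin{lemma}\label{intersection}
Let $H_1,H_2,\dots$ be open subgroups of $\pi$, and let $\mathcal{U}_1\subseteq\mathcal{U}_2\subseteq\cdots$ be an open cover of $\Omega(X,x_0)$. Suppose that $\alpha\in\mathcal{U}_k$ and $[\alpha]\in H_k$ imply $[\alpha]\in H_j$ for all $j\geq k$. Then $\bigcap_jH_j$ is open.
\end{lemma}
\begin{proof}
Its preimage under $h$ is the union of the open sets $\mathcal{U}_k\cap h^{-1}(H_1\cap\dots\cap H_k)$.
\end{proof}

\begin{remark}\label{exhaustion}
Let $p\colon Y\to X$ be a connected semicovering and $p(y)=x_0$. Two sections over a path connected open set are equal or have disjoint images, so $Y$ is Hausdorff. It is locally compact. It is second countable, being a continuous open image of the space of paths in $X$ starting at $x_0$. Hence $Y$ is a union of compact sets $K_k\ni y$ with $K_k\subseteq\operatorname{int}K_{k+1}$. Let $\mathcal{U}_k$ consist of the loops whose lift at $y$ stays in $\operatorname{int}K_k$. By continuous lifting, these sets form an increasing open cover of $\Omega(X,x_0)$.
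\end{remark}

\begin{definition}
The \emph{Galois group} $\Gal(X)$ is the group of natural automorphisms of the forgetful functor $\pi\Set\to\Set$. The point stabilizers form a basis of identity neighborhoods. Monodromy gives a continuous homomorphism $\rho\colon\pi\to\Gal(X)$.
\end{definition}

By naturality, an element of $\Gal(X)$ preserves every $\pi$-orbit in every $\pi$-set. It follows that $\rho$ has dense image. Every open subgroup $H\leq\pi$ is the preimage of an open subgroup of $\Gal(X)$, namely the stabilizer of $H\in\pi/H$.

A totally disconnected locally compact group $L$ is the automorphism group of its own forgetful functor $L\Set\to\Set$ \cite[Prop.~7.1.5]{BS}. Therefore every continuous homomorphism $\pi\to L$ extends continuously over $\Gal(X)$. If $\pi$ is itself such a group, then $\rho$ is an isomorphism of topological groups.

\section{Approximation by trees}
In Sections 3--5, the Peano continuum $X$ is planar or has dimension at most one.

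\begin{systems}
If $\dim X\leq1$, write $X=\varprojlim P_m$ with $P_m$ finite connected graphs, and put $\Gamma_m=P_m$.

If $X\subseteq\mathbb{R}^2$, let $P_m$ be the union of those closed squares of the dyadic grid of mesh $2^{-m}$ that meet $X$. Again $X=\varprojlim P_m$. Collapse to a point each component of the intersection of $P_m$ with a vertical line. The result is a finite graph $\Gamma_m$, with one edge for each maximal vertical stack of squares, and $P_m\to\Gamma_m$ is a homotopy equivalence. The inclusions induce maps $\Gamma_{m+1}\to\Gamma_m$. Horizontal lines give a second such sequence.

We call these sequences, one or two in number, the \emph{graph systems} of $X$.
\end{systems}

All these spaces are based at the image of $x_0$. Put $G_m=\pi_1(P_m)=\pi_1(\Gamma_m)$ and $N_m=\ker(\pi\to G_m)$, and let $\cpi=\varprojlim G_m$ be the shape group. The homomorphism $\pi\to\cpi$ is injective \cite{EK,FZ05}, and we regard it as an inclusion of abstract groups. Its image is dense, and the $N_m$ are cofinal among the open normal subgroups of $\pi$ \cite{BF14,BF15}. Thus $\cpi=\varprojlim\pi/N_m$.

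For a given graph system, let $T_m$ be the universal cover of $\Gamma_m$, with basepoint $o_m$. The group $\cpi$ acts on the tree $T_m$ through the free action of $G_m$. We call $m$ the \emph{level}, and write $r$ for any of the based lifts $T_{m'}\to T_m$ of the bonding maps. These are equivariant. A \emph{thread} is a point $z=(z_m)$ of $\varprojlim T_m$; an example is $o=(o_m)$. A \emph{subtree} is any non-empty connected subset of a tree.

We use the following facts about trees \cite[\S1]{CM}. An element $g\neq1$ of $G_m$ translates along a line, its \emph{axis}, which lies in every $g$-invariant subtree. If $u$ is the projection of $v$ to the axis, then the arc $[v,gv]$ consists of $[v,u]$, the \emph{period} $[u,gu]$, and $[gu,gv]$. If $g$ and $g'$ have disjoint axes, then $gg'\neq1$ and its axis meets both.

Let $c\in\cpi$ be non-trivial at level $m$. The image under $r$ of its axis at level $m+1$ contains its axis at level $m$. So every $c\neq1$ has a \emph{thread on its axis}, meaning a thread that lies on the axis at each level where $c$ is non-trivial.

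\begin{definition}
A \emph{pair} consists of a graph system and two disjoint closed subsets $A,B$ of one of its graphs $\Gamma_{m_0}$. Fix a pair, and consider only levels $m\geq m_0$. We write $A,B$ also for the preimages in $X$, $P_m$ and $T_m$.
\begin{enumerate}
\item A path is \emph{short} if it misses $A$ or misses $B$. The \emph{length} $\ell(\alpha)\geq1$ of a path is the least number of short subpaths into which it can be cut.
\item For distinct $u,v\in T_m$, let $\ell(u,v)$ be the length of $[u,v]$. Put $\ell(u,u)=0$.
\item For threads, write $z\sim z'$ if $\sup_m\ell(z_m,z'_m)<\infty$.
\item An element of $\cpi$ is \emph{long at level $m$} if it is non-trivial there and its axis meets both $A$ and $B$.
\end{enumerate}
\end{definition}

Every path $\alpha$ from $u$ to $v$ in $T_m$ has $\ell(\alpha)\geq\ell(u,v)$. To see this, cut $[u,v]$ at the furthest point visited by the first $i$ short pieces of $\alpha$, for each $i$. Hence $\ell$ is an invariant metric on $T_m$ that is not increased by $r$, and $\sim$ is a $\cpi$-invariant equivalence relation. Also $o\sim go$ for all $g\in\pi$.

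If $c$ is long at level $m$, then it is long at all higher levels, and no short arc contains a period of its axis. Consequently $\ell(c^nu,v)\to\infty$ as $|n|\to\infty$, for all $u,v\in T_m$.

\begin{lemma}\label{unique}
Fix a pair. Let $1\neq c\in\cpi$, and let $z$ be a thread with $z\sim cz$.
\begin{enumerate}
\item The periods of the axes of $c$ have length bounded independently of the level.
\item If also $z'\sim cz'$, then $z\sim z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $m$, let $u_m$ be the projection of $z_m$ to the axis. The arcs $[z_m,u_m]$ and $[u_m,cu_m]$ lie in $[z_m,cz_m]$, so their lengths are bounded. Every period lies in two consecutive translates of $[u_m,cu_m]$. This proves 1.

Define $u'_m$ in the same way. If $c$ is long at no level, then $\ell(u_m,u'_m)\leq1$ and we are done. Suppose $c$ is long at level $k$. Choose $n_m$ with $u'_m\in[c^{n_m}u_m,c^{n_m+1}u_m]$. Then $\ell(c^{n_m}z_m,z'_m)$ is bounded. Applying $r$ shows that $\ell(c^{n_m}z_k,z'_k)$ is bounded, so the integers $n_m$ are bounded. Thus $\ell(z_m,c^{n_m}z_m)$ is bounded, and $z\sim z'$.
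\end{proof}

\begin{lemma}\label{loops}
Let $c\in\cpi$.
\begin{enumerate}
\item If $o\sim co$ for every pair, then $c\in\pi$.
\item If for every pair there is a thread $z$ with $z\sim cz$, then $c$ is conjugate in $\cpi$ to an element of $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $X$ and all $P_m$ as subsets of the compact metric space $\prod_jP_j$. Here $P_m$ is embedded by the bonding maps in the first $m$ coordinates and by basepoints in the others. Let $w_m$ be loops in $P_m$ whose lengths are bounded for every pair. We claim that, after reparametrization, a subsequence converges uniformly to a loop $\alpha$ in $X$.

For each $k$ there are finitely many pairs such that, for large $m$, a path in $P_m$ that is short for all of them has diameter less than $1/k$. In dimension one, take pairs in one sufficiently late graph. In the plane, take pairs of half-planes parallel to the axes. So each $w_m$ can be cut into at most $n_k$ pieces of diameter less than $1/k$, with $n_k$ independent of $m$. Let $\mu_{m,k}$ be the piecewise uniform probability measure on $[0,1]$ giving these pieces equal mass. Reparametrize $w_m$ by $\sum_k2^{-k}\mu_{m,k}$. An interval shorter than $2^{-k}/n_k$ now contains no whole piece, so its image has diameter less than $2/k$. The Arzel\`a--Ascoli theorem proves the claim. For each $j$, the images of $\alpha$ and $w_m$ in the polyhedron $P_j$ are homotopic for large $m$ in the subsequence, relative to the basepoint if the loops are based.

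Each $P_m$ is a non-positively curved cube complex, so its universal cover $\widetilde P_m$ is CAT(0) \cite{BH}. The point preimages of $\widetilde P_m\to T_m$ are points or geodesic segments, and hence are convex. This map therefore carries every geodesic segment monotonically onto an arc or a point.

For 1, let $w_m$ be the locally geodesic based loop representing $c_m$. Its length is at most $\ell(o_m,co_m)+1$ for every pair. The claim gives $c=[\alpha]$.

For 2, we may assume $c\neq1$. For large $m$, let $w_m$ be a closed geodesic in the free homotopy class of $c_m$. Take a point on a lift of $w_m$ that is an axis of $c_m$ in $\widetilde P_m$. Its image $u\in T_m$ satisfies $u\in[c^{-1}u,cu]$, so $u$ lies on the axis in $T_m$. Thus $w_m$ has the length of a period, which is bounded by Lemma \ref{unique}. Joining the limit loop to $x_0$ gives $d\in\pi$ such that every set
\[S_j=\{g\in G_j\mid gd_jg^{-1}=c_j\}\]
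is non-empty. For large $j$ the centralizer of $c_j$ in the free group $G_j$ is infinite cyclic, so $\langle c\rangle$ acts freely on $S_j$ with finitely many orbits. Choose a compatible sequence of orbits. The bonding maps between these orbits are bijections. Hence $\varprojlim S_j\neq\emptyset$, and $c$ is conjugate to $d$.
\end{proof}

\begin{lemma}\label{hall}
Let $p\colon Y\to X$ be a connected semicovering and $K\subseteq Y$ a compact set. There are a finite-sheeted covering $Y'\to X$ and a continuous injection $K\to Y'$ over $X$.
\end{lemma}
\begin{proof}
Fix a graph system, and consider $q\colon X\to\varprojlim\Gamma_m$. The target has dimension at most one, and each non-empty fiber $J$ of $q$ is a point or a segment. By unique path lifting, $p^{-1}(J)$ is a disjoint union of lifts of $J$, each relatively open. Only finitely many of them meet $K$. Since $p$ is a local homeomorphism and $J$ is closed in a metric space, these lifts extend to sections over an open neighborhood $O$ of $J$. Shrink $O$ so that the sections have disjoint images covering $K\cap p^{-1}(O)$, and so that $O$ is the preimage under $q$ of an open set.

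Refining a cover of $\varprojlim\Gamma_m$, we get a finite open cover $\{U_i\}$ of $X$ with no triple intersections. Over each $U_i$ we have a finite set $S_i$ of disjoint sections covering $K\cap p^{-1}(U_i)$. Regard all $S_i$ as subsets of one finite set $S$. For $i<j$ and $x\in U_i\cap U_j$, the relation $s(x)=s'(x)$ is a partial bijection from $S_i$ to $S_j$, locally constant in $x$. Fix an extension of each partial bijection of $S$ to a permutation, and use these permutations to glue the spaces $U_i\times S$. There is no cocycle condition to check, so the result is a covering $Y'$. The injection sends $s(x)\in K$ to $(x,s)$.
\end{proof}

\section{Towers of subtrees}
Fix a pair and a sequence of levels $m_1<m_2<\cdots$. For a subtree $C$ of $T_m$, put
\[C^+=\{u\in T_m\mid\ell(u,C)\leq1\}.\]

\begin{definition}
A \emph{tower} is a sequence of subtrees $C_j\subseteq T_{m_j}$ such that $C_1$ is a single point and each $C_{j+1}$ is a component of $r^{-1}(C_j^+)$. A thread $z$ \emph{lies in} the tower if $z_{m_j}\in C_j$ for all large $j$. The \emph{standard tower} $\xi_0$ is the one with $o_{m_j}\in C_j$ for all $j$.
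\end{definition}

The group $\cpi$ acts on the set $\mathscr{T}$ of towers. We have $\mathscr{T}=\varprojlim\mathscr{T}_j$, where $\mathscr{T}_j$ is the $G_{m_j}$-set of finite sequences $(C_1,\dots,C_j)$ satisfying the same conditions.

\begin{proposition}\label{standard}
The orbit $Z=\pi\xi_0$ is a $\pi$-set, and $o$ lies in every tower belonging to $Z$. Moreover, if $z$ lies in a tower and $z\sim z'$, then $z'$ lies in that tower.
\end{proposition}
\begin{proof}
Suppose $z_{m_j}\in C_j$ for all $j\geq k$. We show by induction on $n$ that $C_j$ contains the $\ell$-ball of radius $n$ about $z_{m_j}$ whenever $j\geq k+n$. The case $n=0$ is the assumption. Let $j\geq k+n+1$. The ball of radius $n+1$ about $z_{m_j}$ is connected and meets $C_j$. By the inductive hypothesis, $r$ maps it into $C_{j-1}^+$. So it lies in $C_j$. This proves the last statement. Since $go$ lies in $g\xi_0$ and $go\sim o$ for $g\in\pi$, the thread $o$ lies in every member of $Z$.

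Now write $\xi_0=(C_j)$, and let $H_j\leq\pi$ be the stabilizer of $(C_1,\dots,C_j)$. It contains $N_{m_j}$, so it is open. The sets $\mathcal{U}_k=\{\alpha\mid\ell(\alpha)<k\}$ form an increasing open cover of $\Omega(X,x_0)$. If $\alpha\in\mathcal{U}_k$, the first paragraph gives $[\alpha]o_{m_j}\in C_j$ for all $j\geq k$. If in addition $[\alpha]\in H_j$ with $j\geq k$, then $[\alpha]C_{j+1}$ is a component of $r^{-1}(C_j^+)$ that meets $C_{j+1}$. Hence $[\alpha]\in H_{j+1}$. By Lemma \ref{intersection}, the stabilizer $\bigcap_jH_j$ of $\xi_0$ is open.
\end{proof}

\begin{lemma}\label{orbit}
Let $a\in\cpi$ be long at level $m$, and let $C\subseteq T_m$ be a subtree. If $C^+$ contains an orbit $\{a^nu\mid n\in\mathbb{Z}\}$, then $C$ contains the axis of $a$.
\end{lemma}
\begin{proof}
Choose $v_n\in C$ with $\ell(v_n,a^nu)\leq1$. The projections of $v_n$ and $a^nu$ to the axis are less than a period apart. So the arcs $[v_{-n},v_n]\subseteq C$ cover the axis.
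\end{proof}

The next lemma shows that towers detect an element of infinite length, provided the levels grow fast enough.

\begin{lemma}\label{escape}
Fix a pair, a thread $z$, and $c\in\cpi$ with $z\not\sim cz$. After replacing $c$ by $c^{-1}$ if necessary, there are levels $m_1<m_2<\cdots$, with $m_1$ arbitrarily large, and subtrees $D_j\subseteq T_{m_j}$ such that:
\begin{enumerate}
\item no short path joins $z_{m_j}$ to $D_j$;
\item if a tower $(C_j)$ has $C_j\not\subseteq D_j$ for all $j$, then $cz$ does not lie in it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_m=[z_m,cz_m]$, oriented from $z_m$. Send each $u\in I_m$ to the first point of $I_{m+1}$ that $r$ maps to $u$. This is a strictly increasing map $I_m\to I_{m+1}$. Let $I_\infty$ be the direct limit, a linearly ordered set. Each of its elements determines a thread, which lies on $I_m$ for all large $m$.

Cut $I_m$ into the least possible number of short pieces. The union of two consecutive pieces meets both $A$ and $B$. Since $z\not\sim cz$, the order $I_\infty$ contains arbitrarily long finite increasing sequences lying alternately in $A$ and $B$. Any interval of $I_\infty$ with this property splits into two intervals, each meeting both $A$ and $B$, and one of them has the property again. Keep that one, discard the other, and repeat. Infinitely many intervals are discarded on the same side. So $I_\infty$ contains an infinite monotone sequence $y^0,y^1,\dots$ lying alternately in $A$ and $B$. If it is decreasing, translate everything by $c^{-1}$, reverse the arcs, and replace $c$ by $c^{-1}$. Thus we may assume it is increasing.

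Choose the levels so that the threads $y^0,\dots,y^{j+1}$ lie on $I_{m_j}$, in this order. Let
\[D_j=\{u\in T_{m_j}\mid y^j_{m_j}\in[z_{m_j},u]\}.\]
This subtree contains $y^{j+1}_{m_j}$ and $cz_{m_j}$, and a path can enter it only through $y^j_{m_j}$. A path from $z_{m_j}$ to $D_j$ passes through $y^{j-1}_{m_j}$ and $y^j_{m_j}$, which proves 1.

For 2, it is enough to show that $C_j\cap D_j=\emptyset$ for all $j$. This holds for $j=1$ because $C_1$ is a point. Suppose it holds for $j$. Every arc from $C_j$ to $y^{j+1}_{m_j}$ passes through $y^j_{m_j}$, so it is not short. Hence $y^{j+1}_{m_j}\notin C_j^+$, and so $y^{j+1}_{m_{j+1}}\notin C_{j+1}$. Since $C_{j+1}$ is connected and not contained in $D_{j+1}$, it is disjoint from $D_{j+1}$.
\end{proof}

\section{Reconstruction Theorems}
\begin{theorem}\label{galois}
If $X$ is a one-dimensional or planar Peano continuum, then $\rho\colon\pi_1(X,x_0)\to\Gal(X)$ is a bijection.
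\end{theorem}

\begin{theorem}\label{main}
Let $X$ and $X'$ be Peano continua, each one-dimensional or planar. The categories $\SCov(X)$ and $\SCov(X')$ are equivalent if and only if $X$ and $X'$ are homotopy equivalent. If both spaces are one-dimensional and nowhere semilocally simply connected, this holds if and only if they are homeomorphic.
\end{theorem}

The second theorem does not follow formally from the first, since the equivalence is not assumed to respect the fiber functors. Section 5.2 contains the additional argument.

\subsection{Proof of Theorem \ref{galois}}
Let $\gamma\in\Gal(X)$. Its action on the $\pi$-set $G_m$ commutes with right translations, so it is left translation by some $c_m\in G_m$. By naturality, $c=(c_m)$ belongs to $\cpi$, and $\gamma$ acts as $c_m$ on every $G_m$-set. The assignment $\gamma\mapsto c$ is a homomorphism $\Gal(X)\to\cpi$ whose composite with $\rho$ is the inclusion of $\pi$. It suffices to show that this homomorphism has image in $\pi$ and is injective.

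Suppose $c\notin\pi$. By Lemma \ref{loops}, $o\not\sim co$ for some pair. Apply Lemma \ref{escape} with $z=o$, replacing $\gamma$ by $\gamma^{-1}$ if necessary, and form $\xi_0$ and $Z$ for the resulting levels. Since $o_{m_j}\notin D_j$, the thread $co$ does not lie in $\xi_0$. On the other hand, naturality for the maps $Z\to\mathscr{T}_j$ gives $c^{-1}\xi_0=\gamma^{-1}\xi_0\in Z$. By Proposition \ref{standard}, $o$ lies in $c^{-1}\xi_0$, a contradiction.

Now suppose $c=1$. Then $\gamma$ acts trivially on each $\pi/N_m$, and hence on every finite $\pi$-set. Let $y$ be a point over $x_0$ in a connected semicovering, and take $K_k$ and $\mathcal{U}_k$ as in Remark \ref{exhaustion}. Embed $K_k$ in a finite covering by Lemma \ref{hall}. Let $y_k$ be the image of $y$, and let $H_k$ be its stabilizer. For $\alpha\in\mathcal{U}_k$ and $j\geq k$, the class $[\alpha]$ lies in $H_j$ if and only if it fixes $y$. So $\bigcap_kH_k$ fixes $y$, and it is open by Lemma \ref{intersection}. The orbit of the tuple $(y,y_1,y_2,\dots)$ is therefore a $\pi$-set, and $\gamma$ moves this tuple as some $g\in\pi$ does. Since $\gamma$ fixes each $y_k$, we have $g\in\bigcap_kH_k$. Thus $\gamma y=gy=y$, and $\gamma=1$. \qed

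\subsection{Groups acting on towers}
\begin{proposition}\label{rigidity}
Let $X'$ be a Peano continuum that is not semilocally simply connected at $x'$. Suppose $\Lambda=\pit(X',x')$ is included in $\cpi$ by a continuous injective homomorphism. Suppose also that, for every pair and every sequence of levels, some tower has open stabilizer in $\Lambda$. Then $\Lambda$ is conjugate in $\cpi$ to a subgroup of $\pi$.
\end{proposition}
\begin{proof}
Let $\Lambda_k$ be the group of classes of loops at $x'$ in the ball of radius $1/k$. These groups are non-trivial, and every open subgroup of $\Lambda$ contains one of them. If $\lambda_j\in\Lambda_j$ for all $j$, then the products $\lambda_j\cdots\lambda_1$ converge in $\Lambda$, because representing loops converge uniformly to an infinite concatenation. In Steps 1--3 we fix a pair.

\medskip\noindent\emph{Step 1. For some $k$, no element of $\Lambda_k$ is long at any level.}

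Suppose not. We can then choose inductively $a_j\in\Lambda_j$ and $m_1<m_2<\cdots$ such that $a_j$ is long at level $m_j$ and $a_{j+1}$ is trivial at level $m_j$. We claim that for any tower $(C_i)$ with these levels,
\begin{equation}\label{move}
a_jC_j\neq C_j\quad\Longrightarrow\quad a_{j+1}(a_j^nC_{j+1})\neq a_j^nC_{j+1}\ \text{ for some }n\in\mathbb{Z}.
\end{equation}
Indeed, suppose $a_{j+1}$ preserves every $a_j^nC_{j+1}$. A point $u$ on its axis then belongs to all of these subtrees. So $C_j^+$ contains the $\langle a_j\rangle$-orbit of $r(u)$, and $C_j$ contains the axis of $a_j$ by Lemma \ref{orbit}. This is impossible for $j=1$. For $j>1$, the element $a_j$ is trivial at level $m_{j-1}$, so it permutes the components of $r^{-1}(C_{j-1}^+)$. As $a_jC_j$ meets $C_j$, the two are equal. This proves \eqref{move}.

Let $\eta_1$ be a tower with open stabilizer in $\Lambda$. Its first term is a point, which $a_1$ moves. By \eqref{move} we obtain towers $\eta_{j+1}=a_j^{n_j}\eta_j$ such that, for every $j$, the element $a_j$ moves the $j$th term of $\eta_j$. The products $a_j^{n_j}\cdots a_1^{n_1}$ converge in $\Lambda$, so the sequence $\eta_j$ is eventually equal to some $\eta\in\Lambda\eta_1$. The stabilizer of $\eta$ is open, and therefore contains $a_j$ for all large $j$. This is a contradiction.

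\medskip
Fix such a $k$, an element $1\neq a\in\Lambda_k$, and a thread $z$ on the axis of $a$.

\medskip\noindent\emph{Step 2. For any sequence of levels, $z$ lies in every tower with open stabilizer in $\Lambda$.}

Such a tower is fixed by some $1\neq b\in\Lambda_k$. Its terms eventually contain the axis of $b$, so a thread $y$ on that axis lies in the tower. At each large level, the axes of $a$ and $b$ either meet or are both met by the axis of $ab\in\Lambda_k$. By Step 1, $\ell(z_m,y_m)\leq3$. Thus $z\sim y$, and Proposition \ref{standard} applies.

\medskip\noindent\emph{Step 3. We have $z\sim cz$ for all $c\in\Lambda$.}

Otherwise, take $c\in\Lambda$, levels $m_j$ and subtrees $D_j$ as in Lemma \ref{escape}, with $a$ non-trivial at level $m_1$. The axis of $a$ at level $m_j$ contains $z_{m_j}$, and all its subarcs are short. So it is disjoint from $D_j$, and $D_j$ projects to a single point of it. The translates $a^nD_j$ are therefore pairwise disjoint, and none contains $z_{m_j}$.

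Let $\eta=(C_j)$ be a tower for these levels with open stabilizer. For each $j$, at most one $n$ satisfies $C_j\subseteq a^nD_j$. For large $j$ there is no such $n$, since $z_{m_j}\in C_j$ by Step 2. Hence some $n$ has $a^{-n}C_j\not\subseteq D_j$ for all $j$. By Lemma \ref{escape}, $cz$ does not lie in $a^{-n}\eta$. That is, $z$ does not lie in $c^{-1}a^{-n}\eta$, contrary to Step 2.

\medskip\noindent\emph{Step 4. Conclusion.}

Choose $1\neq c_0\in\Lambda$. By Step 3 and Lemma \ref{loops}, there is $g\in\cpi$ with $g^{-1}c_0g\in\pi$. Take any pair, and let $z$ be the thread found above. Since $go\sim c_0go$ and $z\sim c_0z$, Lemma \ref{unique} gives $go\sim z$. Hence $go\sim cgo$ for all $c\in\Lambda$. The pair was arbitrary, so Lemma \ref{loops} gives $g^{-1}\Lambda g\subseteq\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Homotopy equivalent spaces have isomorphic groups $\pit$, and hence equivalent categories of semicoverings. For the converse we use two known results. Peano continua that are one-dimensional or planar and have isomorphic fundamental groups are homotopy equivalent \cite{Ed10}, \cite[Thm.~1.1]{Ke}. If they are one-dimensional and nowhere semilocally simply connected, they are homeomorphic \cite{Ed02}. So it suffices to show that the fundamental groups are isomorphic.

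Base each space at a point where it is not semilocally simply connected, if it has one. Put $\Lambda=\pit(X',x')$, and let $\Phi\colon\pi\Set\to\Lambda\Set$ be an equivalence.

We first identify the shape groups. Call a $\pi$-set $S$ \emph{regular} if it is isomorphic to $\pi/N$ with $N$ open and normal. Equivalently, $S$ is connected and $S\times S$ is the coproduct of the graphs of the automorphisms of $S$. Thus $\Phi$ preserves and reflects regularity. The sets $\Phi(\pi/N_m)$ form an inverse sequence of surjections, so we can choose compatible points $b_m$ in them.

Let $S$ be a $\pi$-set on which $N_m$ acts trivially. For $s\in S$, let $e_s\colon\pi/N_m\to S$ be the orbit map, and define
\[\iota_S\colon S\to\Phi(S),\qquad\iota_S(s)=\Phi(e_s)(b_m).\]
This is independent of $m$ and natural in $S$. It is bijective for $S=\pi/N_m$, by regularity of $\Phi(\pi/N_m)$. It is then bijective in general, since $S$ is a colimit of copies of $\pi/N_m$ and colimits are computed on underlying sets. Define $\theta_m\colon\Lambda\to\pi/N_m$ by $\iota(\theta_m(\lambda))=\lambda b_m$. Naturality gives
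\[\lambda\,\iota_S(s)=\iota_S(\theta_m(\lambda)s).\]
So the $\theta_m$ are compatible surjective homomorphisms with open kernels. Every regular $\Lambda$-set is a quotient of some $\Phi(\pi/N_m)$, so these kernels are cofinal among the open normal subgroups of $\Lambda$. Therefore $\varprojlim\theta_m$ identifies the shape group of $X'$ with $\cpi$. Both $\pi$ and $\Lambda$ are now dense subgroups of $\cpi$. On actions with open kernel, regarded as actions of $\cpi$, the functor $\Phi$ and hence its quasi-inverse are naturally isomorphic to the identity.

If either space is semilocally simply connected, then $\cpi$ is discrete and $\pi=\cpi=\Lambda$. Assume neither is. Take any pair for $X$ and any sequence of levels. Applying $\Phi$ to the maps $Z\to\mathscr{T}_j$ gives compatible $\Lambda$-maps
\[\Phi(Z)\to\Phi(\mathscr{T}_j)\cong\mathscr{T}_j,\]
and so a $\Lambda$-map $\Phi(Z)\to\mathscr{T}$. The image of any point is a tower with open stabilizer in $\Lambda$. By Proposition \ref{rigidity}, $g^{-1}\Lambda g\subseteq\pi$ for some $g\in\cpi$. Exchanging the roles of the spaces gives $f\in\cpi$ with $f^{-1}\pi f\subseteq\Lambda$. With $t=fg$, we have
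\[t^{-1}\pi t\subseteq g^{-1}\Lambda g\subseteq\pi.\]
Take $1\neq c\in\pi$. For every pair we have $o\sim co$, and also $to\sim cto$ because $t^{-1}ct\in\pi$. By Lemma \ref{unique}, $o\sim to$ for every pair. By Lemma \ref{loops}, $t\in\pi$. Both inclusions are therefore equalities, and $\Lambda\cong\pi$. \qed

\subsection{Comparison with coverings}
Brazas \cite{Br12} asked whether semicoverings and coverings can coincide under conditions weaker than the classical ones. For the present class of spaces they cannot. The first statement below extends \cite{FZ13} from the earring to the whole class.

\begin{corollary}
Every one-dimensional or planar Peano continuum $X$ has a connected semicovering with faithful monodromy. All connected semicoverings of $X$ are coverings if and only if $X$ is semilocally simply connected.
\end{corollary}
\begin{proof}
We may assume $\pi\neq1$. Choose $b\in\pi$ non-trivial at some level $m_1$. Let $A$ and $B$ be two points in the image of its axis in $\Gamma_{m_1}$, and take any further levels. Suppose $1\neq a\in\pi$ acts trivially on $Z$. For large $j$, the term $C_j$ of $\xi_0$ contains the axis of every $b^nab^{-n}$, and so contains a $\langle b\rangle$-orbit. By Lemma \ref{orbit} the same is true of $C_{j-1},\dots,C_1$, which is impossible since $C_1$ is a point. Thus $Z$ is faithful. If the corresponding semicovering is a covering, then $\pi$ is discrete and $X$ is semilocally simply connected. The converse is in \cite{Br12}.
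\end{proof}

\begin{example}
The bijection of Theorem \ref{galois} need not be a homeomorphism. Let $X$ be an earring, with circles $a_1,a_2,\dots$, joined by an arc to a further circle $t$. By the van Kampen theorem of \cite{Br13}, $\pi$ is the free topological product of the earring group and $\langle t\rangle$. Let the earring group act on $L^2[0,1]$ through its winding numbers modulo $2$, with $a_k$ changing the sign of the $k$th Haar function. Let $t$ act by a unitary carrying the Haar basis to the sine basis. This is a strongly continuous representation of $\pi$.

An open subgroup contains $a_k$ and $ta_kt^{-1}$ for large $k$. A vector fixed by it is both a step function and a sine polynomial, and so is zero. But for a unit vector $v$, a subgroup contained in $\{g\mid\|gv-v\|<1/2\}$ fixes a non-zero vector, namely the vector of least norm in the closed convex hull of the orbit of $v$. So this identity neighborhood contains no open subgroup.
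\end{example}

\section{Realization of locally compact groups}
We now drop all restrictions on the Peano continuum. Locally compact groups are assumed to be Hausdorff. Such a group is \emph{compactly presented} if it has a presentation with a compact generating set and relators of bounded length. In that case every compact generating set gives such a presentation \cite[Ch.~8]{CH}.

\begin{theorem}\label{realization}
For a locally compact group $G$, the following are equivalent, where isomorphisms are those of topological groups.
\begin{enumerate}
\item $G$ is totally disconnected, metrizable and compactly presented.
\item $G\cong\piq(X,x_0)$ for a Peano continuum $X$ of dimension at most two.
\item $G\cong\pit(X,x_0)$ for a Peano continuum $X$.
\item $G\cong\Gal(X)$ for a Peano continuum $X$.
\end{enumerate}
\end{theorem}

If $\piq$ is a topological group, it equals $\pit$. So $2\Rightarrow3$. We prove $3\Rightarrow4\Rightarrow1$ in Section 6.1, and $1\Rightarrow2$ in Section 6.2.

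\subsection{Necessity of the conditions}
Suppose $\pi$ is locally compact. By the Gleason--Yamabe theorem \cite[Thm.~1.1.13]{Ta}, every identity neighborhood contains a compact subgroup $N$ that is normal in an open subgroup $H$, with $H/N$ a Lie group. Some identity neighborhood of $H/N$ contains no non-trivial subgroup. For each $\beta$, its preimage in $H$ contains some group $\pi(\beta,U)$, which must then lie in $N$. By Lemma \ref{criterion}, $N$ is open. Thus $\pi$ is totally disconnected, and $\pi\cong\Gal(X)$. This proves $3\Rightarrow4$.

Now suppose $G=\Gal(X)$ is locally compact. Its open subgroups form a basis at the identity, so it is totally disconnected and has a compact open subgroup $V$.

\begin{lemma}
$G$ is metrizable.
\end{lemma}
\begin{proof}
Otherwise $V$ admits uncountably many continuous homomorphisms $\phi$ to some finite group $Q$. Let $(Y,y)$ be the connected semicovering with $\pi_1(Y,y)=\rho^{-1}(V)$, and take $K_k$ and $\mathcal{U}_k$ as in Remark \ref{exhaustion}. Each $\phi\rho$ kills all sufficiently small loops at each point of $Y$, so it is the monodromy of a principal $Q$-covering of $Y$ \cite[\S2.5]{Sp}.

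A compact metric space has only countably many based principal $Q$-coverings up to isomorphism, since each is given by constant transition functions on finitely many sets from a countable base. So for each $k$, the homomorphisms $\phi\rho$ have only countably many restrictions to the loops in $K_k$. Discard the countably many $\phi$ whose restriction, for some $k$, is shared by only finitely many others. For any remaining $\phi$, there are distinct $\phi_1,\phi_2,\dots$ such that $\phi_k\rho$ agrees with $\phi\rho$ on the loops in $K_k$.

By Lemma \ref{intersection}, $\bigcap_k\rho^{-1}(\ker\phi_k)$ is open. It therefore equals $\rho^{-1}(W)$ for an open subgroup $W\leq V$. Since $\rho$ has dense image, every $\phi_k$ kills $W$. But $W$ has finite index in $V$, so only finitely many homomorphisms $V\to Q$ do so.
\end{proof}

\begin{lemma}
$G$ is compactly presented.
\end{lemma}
\begin{proof}
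Choose finitely many paths $\beta_i$ and path connected open sets $U_i$ with $\rho(\pi(\beta_i,U_i))\subseteq V$, together with closed sets $F_i\subseteq U_i$ covering $X$. Assign to each $x\in X$ an index $i$ with $x\in F_i$, and let $\sigma_x$ be $\beta_i$ followed by a path in $U_i$ to $x$. We may arrange that $\sigma_{x_0}$ is constant. For a path $\alpha$, put
\[\omega(\alpha)=\rho[\sigma_{\alpha(0)}*\alpha*\sigma_{\alpha(1)}^{-1}].\]
This is multiplicative and invariant under path homotopy. Its value lies in $V$ if $\alpha$ is a path in $U_i$ between points of index $i$.

Take a finite cover $\mathscr{O}$ of $X$ by path connected open sets such that any member meeting $F_i$ lies in $U_i$. Let $\alpha,\alpha'$ be paths in one $O\in\mathscr{O}$, with initial points of index $i$ and terminal points of index $j$. Then $\alpha'\simeq\delta*\alpha*\delta'$ for paths $\delta,\delta'$ in $O\subseteq U_i\cap U_j$, so $\omega(\alpha')\in V\omega(\alpha)V$. Hence the values of $\omega$ on paths in members of $\mathscr{O}$ lie in a compact symmetric set $S=VSV\supseteq V$. The open subgroup generated by $S$ contains the dense subgroup $\rho(\pi)$, so it is $G$.

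Let $\widetilde G$ have generators $\tilde s$ for $s\in S$, and relations $\tilde s\tilde t=\widetilde{st}$ whenever $s,t,st\in S$. The natural map $\phi\colon\widetilde G\to G$ carries a subgroup $\widetilde V$ isomorphically onto $V$. If $s\in S$ and $v\in V\cap s^{-1}Vs$, then $\tilde s\tilde v\tilde s^{-1}=\widetilde{svs^{-1}}$. So $\widetilde G$ is a totally disconnected locally compact group with $\widetilde V\cong V$ as an open subgroup. The map $\phi$ is continuous and has discrete kernel.

Cut a path $\alpha$ into pieces $\alpha_1,\dots,\alpha_n$, each in a member of $\mathscr{O}$, and put
\[\tilde\omega(\alpha)=\widetilde{\omega(\alpha_1)}\cdots\widetilde{\omega(\alpha_n)}.\]
The subdivision argument from the proof of van Kampen's theorem shows that this depends only on the homotopy class of $\alpha$. It gives a homomorphism $\tilde\rho\colon\pi\to\widetilde G$ with $\phi\tilde\rho=\rho$. For a small loop $\lambda$ at the end of a path $\beta$ from $x_0$,
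\[\tilde\rho[\beta*\lambda*\beta^{-1}]=\tilde\omega(\beta)\,\widetilde{\omega(\lambda)}\,\tilde\omega(\beta)^{-1},\]
and $\omega(\lambda)\to1$ as $\lambda$ shrinks. By Lemma \ref{criterion}, $\tilde\rho$ is continuous. It therefore extends to a continuous homomorphism $\psi\colon G\to\widetilde G$, and $\phi\psi=\mathrm{id}$ by density.

It follows that $\ker\phi$ is normally generated by $\{\tilde s^{-1}\psi(s)\mid s\in S\}$. This is a compact subset of a discrete group, so it is finite. Adding these finitely many relators to the presentation of $\widetilde G$ gives a compact presentation of $G$.
\end{proof}

\subsection{Existence of the continuum}
Let $G$ be totally disconnected, metrizable and compactly presented.

\begin{proposition}\label{action}
$G$ acts freely, properly and cocompactly on a simply connected, locally path connected, locally compact, separable metrizable space $E$ with $\dim E/G\leq2$.
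\end{proposition}
\begin{proof}
Let $V=V_0\supseteq V_1\supseteq\cdots$ be a basis of compact open subgroups. We construct locally finite two-dimensional simplicial complexes $\Sigma_n$ on which $G$ acts cocompactly with compact open vertex stabilizers. In each $\Sigma_n$, every vertex link will be a connected graph with at least one edge. In particular, $\Sigma_n$ will be a union of triangles.

\emph{The complexes.} Choose a compact symmetric generating set $S=VSV\supseteq V$, and $L\geq1$ such that the relators of length at most $L$ define $G$. The vertices of $\Sigma_0$ are the elements $(gV,i)$ of $G/V\times\{0,1,2\}$. A set of at most three vertices is a simplex if $g^{-1}g'\in S^L$ for any two of its members $(gV,i),(g'V,i')$. The link condition holds because the three vertices over a coset are adjacent and have the same other neighbors. The complex is connected. It is simply connected, because every edge loop is homotopic to one traced by a word in $S$ that represents $1$, and each defining relator traces a loop whose vertices are pairwise adjacent or equal. Fix a finite subcomplex $R\subseteq\Sigma_0$ with $GR=\Sigma_0$.

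Suppose $\Sigma_n$ has been constructed, with a proper equivariant map to $\Sigma_0$. Let $v$ run through representatives of the vertex orbits of the barycentric subdivision $\sd\Sigma_n$. Choose an open normal subgroup $W_v$ of the stabilizer of $v$ such that $gW_vg^{-1}\subseteq V_n$ whenever $gv$ lies over $R$. This is possible because only finitely many vertices lie over $R$. Let $\Sigma_{n+1}$ have vertex set $\coprod_vG/W_v$, mapped to $\sd\Sigma_n$ by $gW_v\mapsto gv$. Its simplices are the sets of vertices that map bijectively onto simplices. We get a proper equivariant surjection $f_n\colon\Sigma_{n+1}\to\sd\Sigma_n=\Sigma_n$.

The preimage of a simplex is the join of the preimages of its vertices. It follows that the link condition, which is preserved by subdivision, passes to $\Sigma_{n+1}$. We also have two further properties.
\begin{itemize}
\item[(a)] The preimage under $f_n$ of a connected union of triangles is a connected union of triangles.
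\item[(b)] The preimage of the closed star of any simplex of $\sd\Sigma_n$ is the join of a non-empty finite set and a connected graph. Hence it is simply connected.
\end{itemize}
Give each $\Sigma_j$ the path metric in which triangles are equilateral of side $1$. For $n\geq j$, the image in $\Sigma_j$ of a simplex of $\Sigma_n$ has diameter at most $(2/3)^{n-j}$.

\emph{The limit.} Let $E=\varprojlim\Sigma_n$, with projections $p_n$. These are proper surjections. So $E$ is locally compact, separable and metrizable, and $G$ acts continuously, properly and cocompactly. Suppose $g$ fixes $e$; after conjugating, we may assume $e$ lies over $R$. Then $g$ preserves the smallest simplex containing $p_{n+1}(e)$. It fixes the vertices of that simplex, since they lie over barycenters of simplices of different dimensions. Thus $g\in V_n$ for all $n$, and the action is free.

By (a), $p_n^{-1}(\Delta)$ is a continuum for every triangle $\Delta$ of $\Sigma_n$. So $E$ is connected. The union of these continua over the triangles containing $p_n(e)$ is a connected neighborhood of $e$, and these neighborhoods shrink to $e$ as $n\to\infty$. Thus $E$ is locally connected. Being locally compact and metrizable, it is locally path connected.

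The map $E/G\to\varprojlim\Sigma_n/G$ is injective. Indeed, if $e$ and $e'$ have the same image, then the sets $\{g\mid gp_n(e)=p_n(e')\}$ are non-empty, compact and nested. For $n\geq1$, the quotient $\Sigma_n/G$ is a finite two-dimensional cell complex. Hence $\dim E/G\leq2$.

\emph{Simple connectivity.} Let $\alpha\colon S^1\to E$ be a loop, and extend $p_0\alpha$ to $\phi_0\colon D^2\to\Sigma_0$. Given an extension $\phi_n$ of $p_n\alpha$, triangulate $D^2$ so that $\phi_n$ maps each simplex $\sigma$ into the open star of some vertex of $\sd\Sigma_n$. The vertices whose open stars contain $\phi_n(\sigma)$ span a simplex. Let $M(\sigma)$ be its closed star. Then $\phi_n(\sigma)\subseteq M(\sigma)$, and $M(\sigma')\subseteq M(\sigma)$ when $\sigma'$ is a face of $\sigma$. By (b), we can extend $p_{n+1}\alpha$, one simplex at a time, to a map $\phi_{n+1}\colon D^2\to\Sigma_{n+1}$ with $f_n\phi_{n+1}(\sigma)\subseteq M(\sigma)$.

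For $n\geq j$, the projections of $\phi_n$ and $\phi_{n+1}$ to $\Sigma_j$ differ by at most $2(2/3)^{n-j}$. So for each $j$ these projections converge uniformly. Their limits are compatible and define an extension $D^2\to E$ of $\alpha$.
\end{proof}

\begin{proof}[Proof of $1\Rightarrow2$ in Theorem \ref{realization}]
Let $q\colon E\to X=E/G$ be the orbit map, and let $x_0=q(e_0)$. The map $q$ is open and the action is proper and cocompact, so $X$ is a Peano continuum.

Let $V$ be any compact open subgroup. Since the action is free and proper, each $e\in E$ has a $V$-invariant open neighborhood $O$ with $gO\cap O=\emptyset$ for all $g\notin V$. Over $q(O)$, the map $q$ is a disjoint union of copies of $O\to O/V$. The latter is the inverse limit of the finite coverings $O/W\to O/V$, where $W$ is open and normal in $V$. So $q$ lifts paths and homotopies of paths uniquely. As $E$ is simply connected, the formula
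\[\tilde\alpha(1)=\chi[\alpha]\,e_0,\]
where $\tilde\alpha$ is the lift starting at $e_0$, defines an isomorphism of groups $\chi\colon\pi_1(X,x_0)\to G$.

Suppose the lift of a path $\beta$ ends at $e$, and take $O$ as above. A loop in $q(O)$ lifts to a path from $e$ to a point of $Ve$. Hence $\chi(\pi(\beta,q(O)))\subseteq V$. By Lemma \ref{criterion}, $\chi h$ is continuous.

Finally, let $g_n\to g=\chi[\alpha]$ in $G$. Since $E$ is locally path connected, there are paths $\delta_n$ from $ge_0$ to $g_ne_0$ that converge to a constant path. The loops $\alpha*q\delta_n$ represent $g_n$ and converge to a loop representing $g$. As $G$ is metrizable, it follows that $\chi h$ is a quotient map. Thus $\chi\colon\piq(X,x_0)\to G$ is a homeomorphism.
\end{proof}

The theorem applies to all metrizable profinite groups, to the automorphism groups of locally finite regular trees, and to $\mathrm{SL}_n(\mathbb{Q}_p)$ and $\mathrm{PSL}_n(\mathbb{Q}_p)$ \cite[Ch.~8]{CH}. It excludes $\mathbb{Q}_p$, which is not compactly generated, and every Lie group of positive dimension.

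\begin{corollary}
There is a two-dimensional Peano continuum $X$ with
\[\piq(X,x_0)=\pit(X,x_0)\cong\mathrm{PSL}_2(\mathbb{Q}_p).\]
Every covering of $X$ is trivial, and so is its first shape group. Yet $X$ has a connected semicovering with faithful monodromy.
\end{corollary}
\begin{proof}
The group $G=\mathrm{PSL}_2(\mathbb{Q}_p)$ is simple and not discrete, so it has no proper open normal subgroup. For a compact open subgroup $V$, simplicity also shows that the action on $G/V$ is faithful.
\end{proof}

In particular, this continuum is not $\pi_1$-shape injective although $\piq(X,x_0)$ is Hausdorff. An example of this kind was asked for in \cite[\S3.2]{BF15}.

\end{document}
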